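\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ball}{\operatorname{Ball}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dis}{\operatorname{dis}}

\title{Local Correlation Clustering with Asymmetric Classification Errors:\\ A Short Proof by Contracting Dense Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of Correlation Clustering with Asymmetric Classification Errors is a complete graph whose ``similar'' edges have weights in $[\alpha\mathbf{w},\mathbf{w}]$ and whose ``dissimilar'' edges have weights at least $\alpha\mathbf{w}$. Jafarov, Kalhan, Makarychev, and Makarychev (2021) proved that the $\ell_p$ norm of the disagreements vector can be minimized within a factor of $O\big((1/\alpha)^{1/2-1/(2p)}\log(1/\alpha)\big)$ in polynomial time. We give a short, self-contained proof of their theorem. The algorithm contracts the dense balls in the metric of the convex relaxation and then takes one standard random partition. A counting argument shows that the contraction is harmless. The proof also lowers the logarithmic factor to $\log^{1/p}(e/\alpha)$, which matches the known integrality gap for $p=\infty$.
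\end{abstract}

\section{Introduction}

Many learning tasks ask us to group objects using unreliable pairwise comparisons. Correlation Clustering, due to \citet{BBC04}, models such a task by a weighted graph $G=(V,E^+\cup E^-)$ with positive (similar) and negative (dissimilar) edges. A partition $\calP$ of $V$ \emph{disagrees} with the positive edges that it cuts and with the negative edges that it does not cut. Let $\dis_u(\calP)$ be the total weight of the disagreeing edges at vertex $u$. These numbers form the \emph{disagreements vector} $\dis(\calP)$. Its $\ell_1$ norm is twice the classical objective, and the higher norms give more weight to the vertices that are served worst.

\begin{definition}[Local Correlation Clustering]
For $p\in[1,\infty]$, the $\ell_p$ objective asks for a partition $\calP$ of $V$ minimizing $\|\dis(\calP)\|_p$.
\end{definition}

\citet{PM16} introduced these objectives and gave a constant factor approximation for complete unweighted graphs. \citet{CGS17} and \citet{KMZ19} improved the constant. For arbitrary weighted graphs on $n$ vertices, the former paper obtained the ratio $O(\sqrt n)$ for $p=\infty$, and the latter obtained $O(n^{\frac12-\frac1{2p}}\log^{\frac12+\frac1{2p}}n)$ for all $p$. The following model of \citet{JKMM20} lies between these two settings.

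\begin{definition}[Asymmetric Classification Errors]\label{def:model}
The graph $G$ is complete, and there are parameters $\alpha\in(0,1]$ and $\mathbf{w}>0$ such that $w_{uv}\ge\alpha\mathbf{w}$ for all edges and $w_{uv}\le\mathbf{w}$ for all positive edges.
\end{definition}

For $p=1$, \citet{JKMM20} gave a $3+2\ln(1/\alpha)$ approximation in this model and an integrality gap of $\Omega(\log(1/\alpha))$. The main theorem of \citet{JKMM21} covers all $p$: their randomized algorithm has expected approximation ratio $O\big((1/\alpha)^{\frac12-\frac1{2p}}\log(1/\alpha)\big)$, where the logarithm is treated as a constant for $\alpha$ near $1$. They also showed an integrality gap of $\Omega\big((1/\alpha)^{\frac12-\frac1{2p}}\big)$.

\paragraph{Our Contributions.}
We give a simpler proof of the main theorem of \citet{JKMM21}. It yields the following slightly stronger statement.

\begin{theorem}\label{thm:main}
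For every $p\in[1,\infty]$, the $\ell_p$ objective in the model of Definition~\ref{def:model} has a randomized polynomial-time algorithm with expected approximation ratio
$$O\Big((1/\alpha)^{\frac12-\frac1{2p}}\cdot\ln^{1/p}(e/\alpha)\Big).$$
The hidden constant is absolute. For $p=\infty$, the ratio is $O(\sqrt{1/\alpha})$ and holds with probability $1$.
\end{theorem}

By the two integrality gaps above, this is the best possible rounding of the natural relaxation for $p=1$ and $p=\infty$, up to a constant factor.

The difficulty is that the rounding must be good at each vertex both in expectation and in the worst case. \citet{JKMM21} achieve this by carving out one cluster at a time around a greedily chosen pivot, with separate cases for heavy and light balls. For a light ball, they show through an integral growth inequality that many radii are safe in the worst case. They then transfer a truncated exponential distribution to the safe radii, and finally sum the error terms over all iterations. Our proof needs none of these steps. We secure the worst-case bound before making any random choice, by contracting the balls that would be too expensive to cut. The only thing to check is that the contraction does not bring distant points close together (Lemma~\ref{lem:contract}).

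The remaining ingredients are known. The relaxation, and the plan of interpolating between a worst-case and an expected bound at each vertex, are taken from \citet{JKMM21}, who build on \citet{CGS17} and \citet{KMZ19}. The random partition is that of \citet{CKR01}. Its bound in terms of ball growth is due to \citet{FRT04}, and we reprove it following \citet[Lemma~3.1]{MN07}. Contracting very short distances before partitioning is also a familiar device \citep{Bar96,MN07}, and keeping dense sets intact resembles the preclustering of \citet{CLLN23}. To our knowledge, the choice of balls to contract and Lemma~\ref{lem:contract} are new. The closest argument we know is the observation of \citet{CGS17} that few layers around a vertex can be large.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:relaxation} recalls the relaxation. Section~\ref{sec:technique} states the partitioning theorem, and Section~\ref{sec:algorithm} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:overview} presents the partitioning scheme, and Section~\ref{sec:proof} proves that it is correct.

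\section{Convex Relaxation}\label{sec:relaxation}

We rescale the weights so that $\mathbf{w}=1$. Throughout, a metric may assign distance $0$ to distinct points. The relaxation is
\begin{equation}\tag{P}
\begin{array}{ll}
\text{minimize} & \|y\|_p\\[3pt]
\text{subject to} & \displaystyle y_u=\sum_{v:(u,v)\in E^+}w_{uv}\,d(u,v)+\sum_{v:(u,v)\in E^-}w_{uv}\,(1-d(u,v))\quad\text{for all }u\in V,\\[14pt]
& d\text{ is a metric on }V\text{ with values in }[0,1].
\end{array}
\end{equation}
A partition $\calP$ gives a feasible solution with $y=\dis(\calP)$: put distance $0$ inside clusters and $1$ between them. Hence the value of (P) is at most the optimal cost. The constraints are linear and the objective is convex, so (P) can be solved in polynomial time. Our rounding works for every feasible solution, so an approximately optimal one suffices.

\section{A Technique for Partitioning Metric Spaces}\label{sec:technique}

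Let $(X,d)$ be a finite metric space. Fix $R>0$ and put $r=R/20$. We write $\ball(u,s)=\{v:d(u,v)\le s\}$ and $N(u)=|\ball(u,R)|$, and we let $\calP(u)$ be the cluster of $u$ in a partition $\calP$.

\begin{definition}\label{def:dense}
A ball $\ball(u,s)$ of radius $0\le s\le r$ is \emph{dense} if $\;|\ball(u,s)|>\dfrac{s}{2r}\,N(u)$.
\end{definition}

\begin{theorem}\label{thm:partition}
One can sample in polynomial time a partition $\calP$ of $X$ with the following properties.
\begin{enumerate}
\item[(1)] Every cluster has diameter at most $R$ (always).
\item[(2)] If $d(u,v)\le r$, then
$$\Pr\{\calP(u)\ne\calP(v)\}\le\frac{2\,d(u,v)}{r}\cdot\ln\frac{N(u)}{|\ball(u,r)|}.$$
\item[(3)] Every dense ball is contained in a single cluster (always).
\end{enumerate}
\end{theorem}

Properties (1) and (2) are the usual guarantees of the partition of \citet{CKR01}. Property (3) is the addition. It says that a ball is either kept whole or has few points, so in both cases few of its points are separated from its center. We use Theorem~\ref{thm:partition} in place of the partitioning theorem of \citet{JKMM21}.

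\section{Correlation Clustering via Metric Partitioning}\label{sec:algorithm}

The algorithm computes a solution $(d,y)$ of (P) and outputs the partition $\calP$ given by Theorem~\ref{thm:partition} for the space $(V,d)$, with $R=1/2$ and $r=1/40$. The rounding depends on neither $\alpha$ nor $p$.

\begin{theorem}\label{thm:local}
Let $A_\infty=80/\sqrt{\alpha}$ and $A_1=200\ln(e/\alpha)$. For every vertex $u$,
\begin{enumerate}
\item[(a)] $\dis_u(\calP)\le A_\infty\, y_u$ always;
\item[(b)] $\E[\dis_u(\calP)]\le A_1\, y_u$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0<s\le r$, let $c(s)$ be the total weight of the positive edges $(u,v)$ with $d(u,v)\le s$ that $\calP$ cuts. Any other disagreeing edge $(u,v)$ contributes at least $s\,w_{uv}$ to $y_u$. Indeed, either it is positive and $d(u,v)>s$, or it is negative and $1-d(u,v)\ge1/2$ by property (1). Therefore,
\begin{equation}\label{eq:split}
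\dis_u(\calP)\le\frac{y_u}{s}+c(s).
\end{equation}

If $\ball(u,r)$ is dense, then $c(r)=0$ by property (3). So $\dis_u(\calP)\le40y_u$, and both claims hold. Assume from now on that it is not dense. Writing $m=|\ball(u,r)|$ and $N=N(u)$, we have $m\le N/2$. Thus at least $N/2$ vertices $v$ satisfy $r<d(u,v)\le1/2$. Each of them is joined to $u$ by an edge that contributes at least $\alpha r$ to $y_u$, whatever its sign. Hence,
\begin{equation}\label{eq:budget}
\alpha rN\le2y_u.
\end{equation}

To prove (a), take $s=r\sqrt\alpha$. If $\ball(u,s)$ is dense, then $c(s)=0$. Otherwise, since positive edges have weight at most $1$,
$$c(s)\le|\ball(u,s)|\le\frac{\sqrt\alpha}{2}\,N\le\frac{y_u}{r\sqrt\alpha}=\frac{y_u}{s},$$
where the last inequality is \eqref{eq:budget}. In both cases, \eqref{eq:split} gives $\dis_u(\calP)\le2y_u/s=A_\infty y_u$.

To prove (b), take $s=r$. Let $W$ be the sum of $w_{uv}\,d(u,v)$ over the positive edges $(u,v)$ with $d(u,v)\le r$. Then $W\le y_u$ and $W\le rm$. Using property (2), the inequality $\ln(\alpha N/m)\le\alpha N/m$, and \eqref{eq:budget}, we get
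$$\E[c(r)]\le\frac{2W}{r}\ln\frac Nm\le\frac{2W}{r}\Big(\ln\frac1\alpha+\frac{\alpha N}{m}\Big)\le\frac2r\Big(y_u\ln\frac1\alpha+\alpha rN\Big)\le\frac{2y_u}{r}\Big(\ln\frac1\alpha+2\Big).$$
By \eqref{eq:split}, $\E[\dis_u(\calP)]\le40\,(5+2\ln(1/\alpha))\,y_u\le A_1y_u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For $p=\infty$, the claim follows from Theorem~\ref{thm:local}(a). For $p<\infty$, we interpolate as in \citet{JKMM21}. Parts (a) and (b) give
$$\E[\dis_u(\calP)^p]\le(A_\infty y_u)^{p-1}\,\E[\dis_u(\calP)]\le A_\infty^{p-1}A_1\,y_u^p.$$
Summing over $u$ and applying Jensen's inequality, we obtain
$$\E\|\dis(\calP)\|_p\le A_\infty^{1-1/p}A_1^{1/p}\,\|y\|_p\le200\,(1/\alpha)^{\frac12-\frac1{2p}}\,\ln^{1/p}(e/\alpha)\,\|y\|_p.$$
Since (P) is a relaxation, the theorem follows.
\end{proof}

\section{Overview of Metric Partitioning Scheme}\label{sec:overview}

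Algorithm~\ref{alg:partition} first contracts all dense balls, which gives a metric $d'\le d$. It then applies the partition of \citet{CKR01} to $d'$.

\begin{algorithm}[ht]
\caption{Contract and Partition}\label{alg:partition}
\begin{algorithmic}[1]
\REQUIRE A finite metric space $(X,d)$ and $R>0$; let $r=R/20$.
\STATE For $a,b\in X$, set $\ell(a,b)=0$ if some dense ball contains both $a$ and $b$, and $\ell(a,b)=d(a,b)$ otherwise.
\STATE Let $d'$ be the shortest path metric of the complete graph on $X$ with edge lengths $\ell$.
\STATE Independently, pick a uniformly random $\tau\in[2r,3r]$ and a uniformly random ordering of $X$.
\STATE Assign each $v\in X$ to the first point $z$ in the ordering with $d'(z,v)\le\tau$.
\STATE Output the partition $\calP$ that groups together the points assigned to the same $z$.
\end{algorithmic}
\end{algorithm}

Step 4 is well defined because $z=v$ always qualifies. A dense ball stays dense if we shrink its radius to the distance of its farthest point. So Step 1 only needs to examine the at most $|X|^2$ balls $\ball(u,d(u,v))$, and the algorithm runs in polynomial time.

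The contraction enforces property (3). The danger is that a chain of dense balls could collapse a long distance. However, a dense ball of radius $s$ saves at most $2s$ in distance, while it uses up more than an $s/(2r)$ fraction of the points around it. There are not enough points for such a chain to save much.

\section{Proof of Theorem~\ref{thm:partition}}\label{sec:proof}

\subsection{Contracting Dense Balls}

\begin{lemma}\label{lem:contract}
If $d'(a,b)\le6r$, then $d(a,b)\le14r$.
\end{lemma}

\begin{proof}
Suppose not. Among all walks of $\ell$-length at most $6r$ whose endpoints are more than $14r$ apart in $d$, choose a walk $v_0,\dots,v_k$ with the fewest steps. Let $I$ be the set of indices $i\in\{1,\dots,k\}$ such that $v_{i-1}$ and $v_i$ lie in a common dense ball, and fix such a ball $B_i=\ball(u_i,s_i)$ for each $i\in I$. The steps outside $I$ have total $d$-length at most $6r$, so
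$$14r<d(v_0,v_k)\le6r+2\sum_{i\in I}s_i,\qquad\text{and hence}\qquad\sum_{i\in I}s_i>4r.$$
Choose $j\in I$ with the smallest $N(u_j)$. The minimality of the walk has two consequences.

\emph{Every $B_i$ is contained in $\ball(u_j,R)$.} The part of the walk between $v_i$ and $v_j$ has fewer than $k$ steps, so $d(v_i,v_j)\le14r$. Thus every $x\in B_i$ satisfies
$$d(u_j,x)\le d(u_j,v_j)+d(v_j,v_i)+d(v_i,x)\le r+14r+2r\le R.$$

\emph{No point lies in $B_i$ for three indices $i$.} Otherwise, some point $x$ lies in $B_i\cap B_{i'}$ with $i'\ge i+2$. We could then replace the portion $v_{i-1},\dots,v_{i'}$, which has at least three steps, by the two steps $v_{i-1},x,v_{i'}$, both of $\ell$-length $0$.

These two facts and the density of the balls give a contradiction:
\[
2N(u_j)\ge\sum_{i\in I}|B_i|\ge\sum_{i\in I}\frac{s_i}{2r}\,N(u_i)\ge\frac{N(u_j)}{2r}\sum_{i\in I}s_i>2N(u_j).\qedhere
\]
\end{proof}

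\subsection{Partitioning the Contracted Metric}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Two points in the same cluster are within $d'$-distance $2\tau\le6r$, so property (1) follows from Lemma~\ref{lem:contract}. Two points in the same dense ball are at $d'$-distance $0$. They have the same $d'$-distance to every $z$ and so receive the same assignment. This is property (3).

For property (2), let $\delta=d(u,v)\le r$, and note that $d'(u,v)\le\delta$. Put $B'(t)=\{z:d'(u,z)\le t\}$ and $g(t)=\ln|B'(t)|$. Condition on $\tau$. Both $u$ and $v$ are assigned to points of $B'(\tau+\delta)$. If the first point of this set in the ordering lies in $B'(\tau-\delta)$, then both are assigned to that point. Since $1-x\le\ln(1/x)$,
$$\Pr\{\calP(u)\ne\calP(v)\mid\tau\}\le1-\frac{|B'(\tau-\delta)|}{|B'(\tau+\delta)|}\le g(\tau+\delta)-g(\tau-\delta).$$
When we average over $\tau$, the integral telescopes. As $g$ is non-decreasing,
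\begin{align*}
\Pr\{\calP(u)\ne\calP(v)\}&\le\frac1r\int_{2r}^{3r}\big(g(\tau+\delta)-g(\tau-\delta)\big)\,d\tau\\
&=\frac1r\int_{-\delta}^{\delta}\big(g(3r+t)-g(2r+t)\big)\,dt\le\frac{2\delta}{r}\ln\frac{|B'(4r)|}{|B'(r)|}.
\end{align*}
Finally, $B'(4r)\subseteq\ball(u,R)$ by Lemma~\ref{lem:contract}, and $B'(r)\supseteq\ball(u,r)$ because $d'\le d$. This proves property (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bansal et~al.(2004)]{BBC04}
N.~Bansal, A.~Blum, and S.~Chawla.
Correlation clustering.
\emph{Machine Learning}, 56:89--113, 2004.

\bibitem[Bartal(1996)]{Bar96}
Y.~Bartal.
Probabilistic approximation of metric spaces and its algorithmic applications.
In \emph{FOCS}, 1996.

\bibitem[Calinescu et~al.(2001)]{CKR01}
G.~Calinescu, H.~Karloff, and Y.~Rabani.
Approximation algorithms for the 0-extension problem.
In \emph{SODA}, 2001.

\bibitem[Charikar et~al.(2017)]{CGS17}
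M.~Charikar, N.~Gupta, and R.~Schwartz.
Local guarantees in graph cuts and clustering.
In \emph{IPCO}, 2017. arXiv:1704.00355.

\bibitem[Cohen-Addad et~al.(2023)]{CLLN23}
V.~Cohen-Addad, E.~Lee, S.~Li, and A.~Newman.
Handling correlated rounding error via preclustering: A 1.73-approximation for correlation clustering.
In \emph{FOCS}, 2023. arXiv:2309.17243.

\bibitem[Fakcharoenphol et~al.(2004)]{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{Journal of Computer and System Sciences}, 69(3):485--497, 2004.

\bibitem[Jafarov et~al.(2020)]{JKMM20}
J.~Jafarov, S.~Kalhan, K.~Makarychev, and Y.~Makarychev.
Correlation clustering with asymmetric classification errors.
In \emph{ICML}, 2020. arXiv:2108.05696.

\bibitem[Jafarov et~al.(2021)]{JKMM21}
J.~Jafarov, S.~Kalhan, K.~Makarychev, and Y.~Makarychev.
Local correlation clustering with asymmetric classification errors.
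In \emph{ICML}, 2021. arXiv:2108.05697.

\bibitem[Kalhan et~al.(2019)]{KMZ19}
S.~Kalhan, K.~Makarychev, and T.~Zhou.
Correlation clustering with local objectives.
In \emph{NeurIPS}, 2019. arXiv:1902.10829.

\bibitem[Mendel and Naor(2007)]{MN07}
M.~Mendel and A.~Naor.
Ramsey partitions and proximity data structures.
\emph{Journal of the European Mathematical Society}, 9(2):253--275, 2007. arXiv:cs/0511084.

\bibitem[Puleo and Milenkovic(2016)]{PM16}
G.~J. Puleo and O.~Milenkovic.
Correlation clustering and biclustering with locally bounded errors.
In \emph{ICML}, 2016.

\end{thebibliography}

\end{document}
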